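\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{conj}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Interpolation with arbitrary multiplicities]{Interpolation with arbitrary multiplicities on surfaces in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

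\begin{abstract}
Let $S\subset\PP^3$ be a general surface of degree $d\geq 4$. Do general fat points on $S$ impose the expected number of conditions on sections of $\OO_S(e)$? Huizenga conjectured that they do, apart from explicit exceptions, and proved this for multiplicities at most $4$. We prove it for any number of points of any multiplicities when $e_0\leq e<d$, where $e_0$ is an absolute constant. For $e\geq d$ we prove it for multiplicities up to an absolute constant times $\max\{d^{3/2},(de^2)^{1/3}\}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a general surface $S\subset\PP^3_\C$ of degree $d$ and a scheme
$$\Gamma=p_1^{m_1}\cup\cdots\cup p_r^{m_r}\subset S$$
of fat points with general support. We wish to know how many conditions $\Gamma$ imposes on $H^0(\OO_S(e))$. Write $\LL_e^d(m_1,\ldots,m_r)$ for the vector space of sections vanishing on $\Gamma$, and put
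$$N=h^0(\OO_S(e)),\qquad \vdim\LL_e^d(m_1,\ldots,m_r)=N-\sum_{i=1}^r\binom{m_i+1}{2}.$$
The series is \emph{nonspecial} if its dimension is $\max\{\vdim,0\}$, and \emph{special} if its dimension is larger.

A tangent plane section taken $e$ times has a point of multiplicity $2e$. Huizenga's analog of the Segre--Harbourne--Gimigliano--Hirschowitz conjecture says that this is the only source of special series. The case $d=4$ was proposed earlier by De Volder and Laface \cite{DL1}.

\begin{conj}[{\cite[Conjecture 2.2(1)]{Huizenga}}]
For $d\geq4$, the special series are exactly the series $\LL_e^d(2e)$ with $d=4$ and $e\geq2$, with $d=5$ and $2\leq e\leq5$, or with $d\geq6$ and $2\leq e\leq4$.
\end{conj}

The main theorem of \cite{Huizenga} establishes the conjecture when every $m_i$ is at most $4$. On a quartic, De Volder and Laface \cite{DL2} settled the case of a single point. For a fixed surface and a fixed bound on the multiplicities, Alexander and Hirschowitz \cite{AH} proved nonspeciality for all sufficiently large $e$. Results with no restriction on the number of points or their multiplicities are rare. Zahariuc \cite{Zahariuc} obtained one for primitive series on $K3$ and abelian surfaces, which for quartics means $e=1$.

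Following OpenAI's proof of Nagata's conjecture \cite{OpenAI}, the work of Bruce \cite{Bruce}, Rollenske \cite{Rollenske} and Cao \cite{Cao} shows that the $r$-point Seshadri constant of a very general surface of degree $d\geq4$ is $\sqrt{d/r}$. Hence a series with $r$ points of multiplicity $m$ is empty once $rm^2>de^2$. This does not decide the series of virtual dimension near zero. For large $e<d$, for instance, those have $rm(m+1)\approx e^3/3$.

Our main result removes the bound on the multiplicities altogether in this range.

\begin{thmA}
There is an absolute constant $e_0$ such that if $e_0\leq e<d$, then $\LL_e^d(m_1,\ldots,m_r)$ is nonspecial for all $r$ and all $m_1,\ldots,m_r$.
\end{thmA}

For $e\geq d$ we replace Huizenga's bound $4$ by a bound which grows with $d$ and does not depend on $e$.

\begin{thmB}
There is an absolute constant $\gamma>0$ such that if $e\geq d\geq4$ and $m_i\leq\gamma d^{3/2}$ for all $i$, then $\LL_e^d(m_1,\ldots,m_r)$ is nonspecial.
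\end{thmB}

When $e/d$ is bounded this covers all relevant multiplicities up to a constant factor, since a single point of multiplicity $O(d^{3/2})$ already has degree greater than $N$. The tools used for these theorems also give a statement for each fixed degree, including quartics and quintics.

\begin{thmC}
There is an absolute constant $C$ with the following property. Let $d\geq4$ and $e\geq1$, and let $\LL=\LL_e^d(m_1,\ldots,m_r)$ have multiplicities at most $m$. If $N\geq Cm^3$, or if $|\vdim\LL|\geq Cm^2$, then $\LL$ is nonspecial.
\end{thmC}

We do not prove the whole conjecture. The constants can be computed, but $e_0$, $\gamma^{-1}$ and $C$ are enormous, and for small $e$ our results do not replace those of \cite{Huizenga}. Since $N\geq de^2/6$ for $e\geq d$, a counterexample must either have $e<e_0$, or have $e\geq d$ and a point of multiplicity at least a constant times $\max\{d^{3/2},(de^2)^{1/3}\}$.

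To prove Theorem A we choose the fat points before the surface. We place each of them on its own general germ of a surface in $3$-space, show that their union has maximal rank in degree $e$, and then pass a surface of degree $d$ through them. The heart of the matter is the case of a single point, treated in Section \ref{OneSection}. There we flatten a space of polynomials in $x,y,z$ into a space of polynomials in $x,y$ by a long sequence of the monomial degenerations introduced in Section \ref{DegenSection}. An inequality for weights controls the process approximately until only the powers $z^0$ and $z^1$ remain, and from then on a combinatorial argument controls it exactly.

In Section \ref{ManySection} we pass from one point to many, using estimates in two variables from Section \ref{PlaneSection}. We return to surfaces in Section \ref{SurfaceSection}. For Theorem B we let $S$ acquire a point of high multiplicity, and send some of the fat points into it. No computer calculations are used.

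\section{Degenerations to monomial series}\label{DegenSection}

In this section we set up our language and record two standard ways of simplifying an interpolation problem.

Until Section \ref{SurfaceSection}, a \emph{series} is a finite-dimensional subspace $V$ of $\C[x,y]$ or $\C[x,y,z]$. For a zero-dimensional scheme $Z$, let $V(-Z)$ be the subspace vanishing on $Z$. Its codimension is the number of conditions imposed by $Z$. We say $Z$ is \emph{independent} on $V$ if this number is $\deg Z$, that $Z$ \emph{kills} $V$ if $V(-Z)=0$, and that $Z$ has \emph{maximal rank} if either holds. Let $\ell(V)$ be the least $k$ such that the fat point $q^k$ of the ambient affine space kills $V$ for some, hence for a general, point $q$. Passing to a subspace does not increase $\ell$.

A \emph{planar $m$-point} is the image of an embedding of $\Spec\C[u,v]/(u,v)^m$. These embeddings form an open subset of an affine space, so we may speak of a general union of planar points with given multiplicities. In $\A^2$ a planar point is an ordinary fat point. In $\A^3$ the word refers only to the embedding dimension: a general planar point is a fat point on the graph $z=f(x,y)$ of a general polynomial. To prove that all general unions have maximal rank on $V$, it is enough to show that those of degree at least $\dim V$ kill $V$, as we may add simple points.

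A \emph{degeneration} of $V$ is a series obtained from $V$ by repeatedly applying automorphisms of affine space and taking limits in a Grassmannian. By semicontinuity, a general union of planar points and fat points imposes at least as many conditions on $V$ as on any degeneration of $V$.

We identify a set of monomials with its span and with its set of exponents. Its $c$th \emph{layer} is the set of $x^ay^b$ such that $x^ay^bz^c$ belongs to it, and the $b$th \emph{row} of a layer consists of the members with $y$-exponent $b$. For an integer $t\geq1$, define the \emph{$t$-weight}
$$w_t(x^ay^bz^c)=a+b+tc.$$
For a finite set $\Pi$ of monomials, $w_t(\Pi)$ is the sum of the weights of its members. We call $\Pi$ \emph{$t$-stable} if it is closed under taking divisors, under replacing a factor $y$ by $x$, and under replacing a factor $z$ by any monomial in $x,y$ of degree at most $t$. In two variables we omit the last condition and say \emph{stable}. Thus a stable set has the form $\{x^ay^b:a<\alpha_b\}$, where the row lengths $\alpha_0,\alpha_1,\ldots$ decrease strictly until they reach $0$.

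\begin{lemma}\label{Borel}
\begin{enumerate}
\item A finite set of monomials degenerates to a $t$-stable set whose total $t$-weight and largest $t$-weight are no greater than its own.
\item A series $V$ degenerates to a $1$-stable (in two variables, stable) set of monomials of degree less than $\ell(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the substitutions
$$x\mapsto\lambda_1x+g_1,\qquad y\mapsto\lambda_2y+g_2(x),\qquad z\mapsto\lambda_3z+g_3(x,y),$$
with $\lambda_i\in\C^*$, $g_1$ constant, $\deg g_2\leq1$ and $\deg g_3\leq t$. They form a connected solvable group, which preserves the span $F_k$ of the monomials of $t$-weight at most $k$. By Borel's fixed point theorem, the closure of the orbit of any series contains a fixed point. A fixed series is spanned by monomials and is preserved by $\partial_x$, $\partial_y$, $x\partial_y$ and $g_3\partial_z$, so it is $t$-stable. The dimension of the intersection with each $F_k$ can only rise in the limit, which proves (1).

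For (2), translate a general point to the origin. As $\tau\to0$, the limit of $V$ under $f(\xx)\mapsto f(\tau\xx)$ is the span of the lowest degree forms of the members of $V$. These have degree less than $\ell(V)$. Now apply the same argument with $t=1$.
\end{proof}

The second tool is Dumnicki's cutting of diagrams. We allow Laurent monomials here. Whether general fat points kill a finite set $A\subset\Z^2$ is unaffected by affine automorphisms of $\Z^2$, since these come from automorphisms of the torus and multiplication by units.

\begin{lemma}[Dumnicki \cite{Dumnicki}]\label{cut}
Suppose a line separates a finite set $A\subset\Z^2$ into parts $A_1$ and $A_2$. If general fat point schemes $\Gamma_1$ and $\Gamma_2$ kill $A_1$ and $A_2$ respectively, then a general $\Gamma_1\cup\Gamma_2$ kills $A$.
\end{lemma}

\begin{proof}
Choose $|A_i|$ of the conditions imposed by $\Gamma_i$ with nonzero determinant $\Delta_i$ on $A_i$. Let $w$ be an integral linear form whose values on $A_2$ exceed its values on $A_1$, and move $\Gamma_2$ by the corresponding one-parameter subgroup of the torus. The determinant of all the chosen conditions on $A$ becomes a Laurent polynomial in the parameter. By Laplace expansion its leading coefficient is $\pm\Delta_1\Delta_2$.
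\end{proof}

\section{Fat points of small multiplicity in two variables}\label{PlaneSection}

Call a series $U\subset\C[x,y]$ \emph{balanced} if $\ell(U)\leq100\sqrt{\dim U}$. The aim of this section is to show that on a balanced series, points of multiplicity at most $m$ impose the expected number of conditions up to an error $O(m^2)$, and with no error if $\dim U$ is large compared to $m^3$. We start with rectangles.

\begin{lemma}\label{rectangle}
Let $\Gamma$ be a general union of fat points of multiplicity at most $m$. If $\deg\Gamma\geq(a+m)(b+m)+m^2$, then $\Gamma$ kills $\{x^iy^j:i<a,\ j<b\}$.
\end{lemma}

\begin{proof}
Order the multiplicities decreasingly, appending a zero if necessary, and pair off consecutive ones. In each pair lower the larger to equal the smaller. By telescoping, the degree drops by at most $m^2$. A pair of $k$-uple points has degree $k(k+1)$, and it kills a rectangle of width $k+1$ and height $k$, by cutting the rectangle into two triangles.

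Arrange these rectangles in order on shelves, closing a shelf as soon as its width reaches $a$. Every shelf has width at most $a+m$. Let $h_1,\ldots,h_s$ be the smallest heights on the closed shelves, and put $h_0=m$. The $i$th shelf, closed or not, has area at most $(a+m)h_{i-1}$. The hypothesis therefore gives $h_1+\cdots+h_s\geq b$. By Lemma \ref{cut} the points on the $i$th closed shelf kill an $a\times h_i$ rectangle, and together they kill an $a\times b$ rectangle.
\end{proof}

For complete planar series with equal multiplicities, a bound like (2) below appears in \cite{Dumnicki}.

\begin{proposition}\label{window}
There is an absolute positive integer $C_1$ with the following property. Let $U$ be balanced of dimension $n$, and let $\Gamma$ be a general union of fat points of multiplicity at most $m$. Then
\begin{enumerate}
\item $\Gamma$ imposes at least $\min\{\deg\Gamma,\ n-C_1m^2\}$ conditions on $U$, and
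\item $\Gamma$ kills $U$ if $\deg\Gamma\geq n+C_1m^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a large absolute constant $K$, and suppose $n\geq Km^2$. Let $\Gamma'$ be a subcollection of $\Gamma$ of degree at most $n/6+m^2\leq0.19n$. We claim that $\Gamma'$ is independent on $U$, and that $U(-\Gamma')$ is balanced if $\deg\Gamma'\geq n/6$.

A subspace of $U$ of dimension at least $0.81n$ degenerates to a stable set with rows of length at most $100\sqrt n$. This set has at least $0.0081\sqrt n\geq m$ rows, so it contains every monomial of degree less than $m$. Hence a general point of multiplicity at most $m$ is independent on the subspace. Imposing the points of $\Gamma'$ one by one proves the first assertion.

For the second, put $k=\lfloor90\sqrt n\rfloor$ and degenerate $U$ to a stable set $\Pi$ as in Lemma \ref{Borel}(2). Since $\Pi$ has at most $\sqrt{2n}$ rows, a row which reaches degree $k$ has length at least $88\sqrt n$. Such rows are thus the first $b$ rows, for some $b\leq\sqrt n/88$. After the shear $(i,j)\mapsto(i+j,j)$, the monomials of $\Pi$ of degree at least $k$ lie in an $a\times b$ rectangle with $a\leq10\sqrt n+1$. As $10/88<1/6$ and $K$ is large, Lemma \ref{rectangle} shows that $\Gamma'$ kills them. A $k$-uple point $q^k$ kills the other monomials. So $\Gamma'\cup q^k$ kills $U$ by Lemma \ref{cut}, and
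$$\ell(U(-\Gamma'))\leq k\leq100\sqrt{0.81n}.$$
This proves the claim.

Apply the claim repeatedly. Either all of $\Gamma$ turns out to be independent, or we find an independent subcollection $\Gamma_1$ such that $U(-\Gamma_1)$ is balanced of dimension less than $Km^2$. This gives (1) if $C_1\geq K$. Under the hypothesis of (2) the second alternative holds, and the unused points have total degree at least $C_1m^2$. The series $U(-\Gamma_1)$ degenerates to a subset of a square of side at most $100\sqrt K\,m$, so they kill it by Lemma \ref{rectangle} if $C_1$ is large.
\end{proof}

To remove the error we use the collision of four points of equal multiplicity, a device of \'Evain \cite{Evain}, along with the transversality argument of \cite[Lemma 3.3]{Huizenga}. For comparison, Ro\'e \cite{Roe} proved maximal rank for $4m^2$ or more general $m$-uple points in $\PP^2$.

\begin{proposition}\label{cubic}
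There is an absolute constant $C_2$ such that general fat points of multiplicity at most $m$ have maximal rank on every balanced series of dimension at least $C_2m^3$.
\end{proposition}

\begin{proof}
Let $U$ be the series and $n$ its dimension. We assume $\deg\Gamma\geq n$ and show that $\Gamma$ kills $U$. Put $D=9C_1m^2$. Group the points into quadruples of equal multiplicities $k_1,\ldots,k_s$, leaving at most three points of each multiplicity. Then $\sum2k_i(k_i+1)\geq n-3m^3$, so $\sum k_i\geq3D$ if $C_2$ is large.

Four $k$-uple points at $(\pm\tau,\pm\tau)$ have ideal $(x^2-\tau^2,y^2-\tau^2)^k$. The flat limit as $\tau\to0$ is $(x^2,y^2)^k$, since this has the same colength. With $\mm=(x,y)$, it is the sum of $\mm^{2k+1}$ and a $(k+1)$-dimensional space of forms of degree $2k$. By Borel's theorem, it specializes further under linear substitutions to $\mm^{2k+1}+x^k\mm^k$. So a quadruple specializes to a scheme $\delta$ with ideal $\mm_q^{2k+1}+L^k\mm_q^k$, where $q$ is a general point and $L=0$ is a general line through $q$. For any fixed series $U'$ we have
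\begin{equation}\label{delta}
\dim U'(-\delta)=\max\{\dim U'(-q^{2k})-k,\ \dim U'(-q^{2k+1})\}.
\end{equation}
Indeed, $U'(-q^{2k})/U'(-q^{2k+1})$ is a linear series on the line of directions at $q$, and a general direction is not an inflection point of it.

Specialize every quadruple in this way, and call the resulting scheme $\Gamma^*$. For $I\subset\{1,\ldots,s\}$, let $\Gamma_I$ be obtained by replacing the $i$th quadruple with a general point of multiplicity $2k_i+1$ if $i\in I$, and $2k_i$ otherwise. Put $b_I=\sum_{i\notin I}k_i$. Applying \eqref{delta} $s$ times gives
$$\dim U(-\Gamma^*)=\max_I\{\dim U(-\Gamma_I)-b_I\}.$$
The multiplicities of $\Gamma_I$ are at most $3m$, and
$$\deg\Gamma_I=\deg\Gamma+\sum_{i\in I}(k_i+1)-b_I.$$
If $b_I\geq D$, then $\dim U(-\Gamma_I)\leq b_I$ by Proposition \ref{window}(1). If $b_I<D$, then $\deg\Gamma_I\geq n+D$, so $U(-\Gamma_I)=0$ by Proposition \ref{window}(2). Thus $\Gamma^*$ kills $U$, and so does $\Gamma$.
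\end{proof}

\section{A single planar point in three variables}\label{OneSection}

We now come to the key result. Throughout the rest of the paper we fix $\eps=10^{-8}$ and write $a_+=\max\{a,0\}$.

\begin{theorem}\label{onePoint}
There is an absolute constant $m_0$ with the following property. If $m\geq m_0$ and a series $V\subset\C[x,y,z]$ satisfies
$$\dim V\leq\binom{m+1}{2}\qquad\text{and}\qquad\ell(V)\leq\eps m,$$
then a general planar $m$-point kills $V$.
\end{theorem}

The planar point with ideal $(z)+(x,y)^m$ kills the polynomials in $x,y$ of degree less than $m$, so we try to degenerate $V$ into this space.

\begin{example}
Let $V=\{1,x,y,z,xz,yz\}$ and $m=3$. Substituting $z\mapsto y+\tau z$ and letting $\tau\to0$ gives $\{1,x,y,xy,y^2,z\}$. Linear substitutions in $x,y$ degenerate this to $\{1,x,y,x^2,xy,z\}$. Finally, $z\mapsto y^2+\tau z$ produces all the monomials in $x,y$ of degree at most $2$. Hence a general planar $3$-point kills $V$.
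\end{example}

We first show that this procedure succeeds on any set with two stable layers whose rows are not too long. The lemma holds for every $m$.

\begin{lemma}\label{twoLayers}
Let $\Pi$ be a set of monomials whose layers $0$ and $1$ are stable and whose other layers are empty. Let $T(k)$ be the number of members of $\Pi$ divisible by $x^k$. If
\begin{equation}\label{dominance}
T(k)\leq\sum_{i=1}^m(i-k)_+\qquad\text{for all }k\geq0,
\end{equation}
then a general planar $m$-point kills $\Pi$.
\end{lemma}

\begin{proof}
Let $\alpha_0,\alpha_1,\ldots$ and $\beta_0,\beta_1,\ldots$ be the row lengths of layers $0$ and $1$. We use induction on the size of layer $1$. If it is empty, then $T(m)=0$ and stability show that all members of $\Pi$ have degree less than $m$, and we are done.

Otherwise let $s\geq0$ be least such that $\beta_j>\alpha_{s+j}$ for some $j$. Substitute $z\mapsto y^s+\tau z$ and let $\tau\to0$. A monomial $z\mu\in\Pi$ survives if $y^s\mu\in\Pi$, and is replaced by $y^s\mu$ if not. So the limit $\Pi'$ has row lengths $\alpha'_j=\alpha_j$ for $j<s$, and
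$$\alpha'_{s+j}=\max\{\alpha_{s+j},\beta_j\},\qquad\beta'_j=\min\{\alpha_{s+j},\beta_j\}\qquad(j\geq0).$$
The rows have only been permuted, so $T$ is unchanged. Layer $1$ is smaller and still stable. If $s\geq1$, then $\beta_0\leq\alpha_{s-1}$ by the minimality of $s$. Hence layer $0$ is stable as well, unless
$$s\geq1\qquad\text{and}\qquad\alpha'_{s-1}=\alpha'_s=h>0.$$
It remains to restore stability in this case without violating \eqref{dominance}.

For the nonempty rows of layer $0$ put $r_j=\alpha'_j+j$, so that row $j$ occupies degrees $j,\ldots,r_j-1$. The sequence $r_j$ is nonincreasing except for a single rise from $r_{s-1}=D$ to $r_s=D+1$. Say that exactly $p$ terms before the rise equal $D$, and exactly $q$ terms after it equal $D+1$. The corresponding rows have lengths
\begin{equation}\label{runs}
h+p-1,\ \ldots,\ h+1,\ h,\ h,\ h-1,\ \ldots,\ h-q+1.
\end{equation}
Degenerate $\Pi'$ to a fixed point $\Pi''$ of the group of substitutions $x\mapsto\lambda x$, $y\mapsto\lambda'y+\lambda''x$. In each degree of each layer, this replaces the monomials by equally many with the smallest possible $y$-exponents. The only change is in degree $D$ of layer $0$, where the $q$ monomials with $x$-exponents $h-1,\ldots,h-q$ are multiplied by $(x/y)^p$. This interchanges the two runs in the sequence $r_j$, so both layers of $\Pi''$ are stable. The number $T(k)$ changes only for $h-q<k<h+p$, and there it increases by at most
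\begin{equation}\label{increase}
\min\{p,\ q,\ k-h+q,\ h+p-k\}.
\end{equation}

Let $g(k)\geq0$ be the right side of \eqref{dominance} minus the left side, computed for $\Pi'$. For $k\geq1$, the second difference $T(k-1)-2T(k)+T(k+1)$ is the number of rows of length $k$, while the second difference of the right side is at most $1$. By \eqref{runs}, the integer-valued function $g$ is therefore concave on $[h-q,h+p]$, with a negative second difference at $h$. So either $g$ rises by at least $1$ at every step from $h-q$ to $h$, or it falls by at least $1$ at every step from $h$ to $h+p$. In both cases $g(h)\geq\min\{p,q\}$. Now let $k$ be in the interval with $g(k)<g(h)$. If $k>h$, then by concavity $g$ falls at every step from $k$ to $h+p$, so $g(k)\geq h+p-k$. If $k<h$, then similarly $g(k)\geq k-h+q$. Thus $g(k)$ is always at least \eqref{increase}, and $\Pi''$ satisfies \eqref{dominance}.
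\end{proof}

To reach two layers we raise the weight of $z$ one unit at a time. Start from a $1$-stable set $\Pi_1$ of $n$ monomials, and let $\Pi_{t+1}$ be a $(t+1)$-stable degeneration of $\Pi_t$ given by Lemma \ref{Borel}(1). We compare $\Pi_t$ with a set $Q_t$ of $n$ monomials of least possible total $t$-weight. Let $M_t$ be the largest $t$-weight in $Q_t$. Then $Q_t$ contains every monomial of weight less than $M_t$, and both $M_t$ and $w_t(Q_t)$ are nondecreasing in $t$.

\begin{lemma}\label{weights}
For all $t\geq3$ we have $w_t(\Pi_t)\leq w_t(Q_t)+3w_1(\Pi_1)$.
\end{lemma}

\begin{proof}
Define the \emph{side} of a finite set $B$ of monomials in $x,y$ to be the real number $h\geq0$ with $|B|=h(h+1)/2$. Suppose $B$ is nonempty and closed under taking divisors, with largest degree $D$. Then $h\leq D+1$. For $0\leq i\leq D$, the set $B\cup xB\cup yB$ has more members of degree $i+1$ than $B$ has of degree $i$, and it also contains $1$. So it has at least $|B|+D+2$ members, and its side is at least $h+1$.

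Let $h_c$ and $h_c^*$ be the sides of the $c$th layers of $\Pi_t$ and of $Q_{t-1}$. The preceding observation and $t$-stability give
$$h_{c-1}\geq h_c+t\qquad\text{whenever }c\geq1\text{ and }h_c>0.$$
On the other hand $h_c^*$ lies between $(M_{t-1}-c(t-1))_+$ and $(M_{t-1}-c(t-1)+1)_+$, so $h^*_{c-1}\leq h_c^*+t$. Consequently $h_c>h_c^*$ implies $h_{c-1}>h_{c-1}^*$. In other words, the layers in which $\Pi_t$ is larger than $Q_{t-1}$ lie below all the others. Writing $\nu$ for the sum of the $z$-exponents of a set, we conclude that $\nu(\Pi_t)\leq\nu(Q_{t-1})$, as the two sets have the same size. Hence for $t\geq3$,
\begin{align*}
w_{t+1}(\Pi_{t+1})-w_t(\Pi_t)&\leq\nu(\Pi_t)\leq\nu(Q_{t-1})\\
&=w_{t-1}(Q_{t-1})-w_{t-2}(Q_{t-1})\\
&\leq w_{t-1}(Q_{t-1})-w_{t-2}(Q_{t-2}).
\end{align*}
Summing gives $w_t(\Pi_t)\leq w_3(\Pi_3)+w_t(Q_t)$. Finally, $w_{t+1}\leq\frac{t+1}{t}w_t$ on every monomial, so $w_3(\Pi_3)\leq3w_1(\Pi_1)$.
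\end{proof}

\begin{proof}[Proof of Theorem \ref{onePoint}]
Put $n=\binom{m+1}2$. Degenerate $V$ to a set of monomials of degree less than $\eps m$. For large $m$ there are more than $n$ such monomials, so we may enlarge the set to have exactly $n$ members. We then degenerate it to a $1$-stable set $\Pi_1$, and form $\Pi_t$ as above. Set
$$t_0=\lceil m/500\rceil,\qquad t_1=\lceil7m/13\rceil.$$
We will show that $\Pi_{t_1}$ satisfies the hypotheses of Lemma \ref{twoLayers}.

\emph{Step 1: Individual monomials.} Let $t_0\leq t\leq t_1$. By Lemma \ref{weights},
\begin{equation}\label{excess}
\sum_{\mu\in\Pi_t}(w_t(\mu)-M_t)_++\sum_{\mu\notin\Pi_t}(M_t-w_t(\mu))_+=w_t(\Pi_t)-w_t(Q_t)\leq3\eps m^3.
\end{equation}
Suppose a monomial of weight $M_t-K$ is missing from $\Pi_t$, where $K>0$. Then so are its multiples by monomials in $x,y$, and these contribute $\sum_{j<K}(j+1)(K-j)\geq K^3/6$ to \eqref{excess}. Thus $K<0.006m$.

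Next suppose $\Pi_t$ contains a monomial of weight $M_t+K$ which is divisible by $z$. Note that $M_t\geq t$, since fewer than $n$ monomials have weight less than $t$. By $t$-stability, $\Pi_t$ contains $x^{M_t+i-j}y^j$ for $1\leq i\leq K$ and $0\leq j\leq t$. If $K>0$ these contribute at least $tK^2/2$ to \eqref{excess}, so again $K<0.006m$.

\emph{Step 2: The largest weight.} Let $X_t$ be the largest $t$-weight in $\Pi_t$. For any $t$, if $z^c\in\Pi_t$ then layer $c-i$ contains all monomials of degree at most $it$. Hence $n\geq c^3t^2/6$, and $c\leq(4m^2/t^2)^{1/3}$. Since $X_{t+1}$ is at most the largest $(t+1)$-weight in $\Pi_t$, we get
$$X_{t_0}\leq\eps m+\sum_{1\leq t<t_0}(4m^2/t^2)^{1/3}\leq(0.6+\eps)m.$$
For $t\geq t_0$ the $z$-exponents in $\Pi_t$ are at most $100$, and only monomials divisible by $z$ gain weight as $t$ increases. So Step 1 gives
$$X_{t+1}\leq\max\{X_t,\ M_t+0.006m+100\}\qquad(t_0\leq t<t_1).$$
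If $t\leq M\leq2t$, there are $\binom{M+1}2+\binom{M-t+1}2$ monomials of $t$-weight less than $M$. As $12^2+5^2=13^2$, it follows that $M_{t_1}=12m/13+O(1)$. We conclude that $X_{t_1}<0.93m$ for large $m$.

\emph{Step 3: Two layers.} The monomial $z^2$ has $t_1$-weight greater than $m$, so $\Pi_{t_1}$ has only two layers. By Steps 1 and 2:
\begin{itemize}
\item layer $0$ contains all monomials of degree at most $0.91m$, and none of degree at least $m$;
\item layer $1$ contains all monomials of degree at most $0.37m$, and none of degree at least $0.4m$.
\end{itemize}
The right side of \eqref{dominance} counts the monomials in $x,y$ of degree less than $m$ which are divisible by $x^k$. So \eqref{dominance} is clear for $k\geq0.4m$. For $k<0.4m$, the number of members of $\Pi_{t_1}$ not divisible by $x^k$ is at least
$$\sum_{a=0}^{k-1}(1.28m-2a)=\sum_{a=0}^{k-1}(m-a)+k\Bigl(0.28m-\frac{k-1}{2}\Bigr)\geq\sum_{a=0}^{k-1}(m-a).$$
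Subtracting from $n$ gives \eqref{dominance}, and Lemma \ref{twoLayers} finishes the proof.
\end{proof}

\section{Planar points of arbitrary multiplicities}\label{ManySection}

Given several planar points, we would like to impose the largest one last and apply Theorem \ref{onePoint} to it. For this we must bound $\ell$ for the series left over by the other points. That is possible because a fat point of $\A^3$ of multiplicity $\eps m$ has degree of order $m^3$, which outweighs the error in Proposition \ref{window}.

\begin{theorem}\label{space}
There is an absolute constant $C_0$ with the following property. If $V\subset\C[x,y,z]$ is a series with $\dim V\geq C_0\,\ell(V)^2$, then a general union of planar points of any multiplicities has maximal rank on $V$.
\end{theorem}

\begin{proof}
Put $B=2C_1+1$. Choose $m_1\geq m_0$ so that for all $m>m_1$, the integers $k=\lfloor\eps m\rfloor$ and $j=\lfloor k/3\rfloor$ satisfy $j\geq\eps m/4$ and $j^3\geq6Bm^2$. We take $C_0$ large in terms of these constants. Assume $V\neq0$, and write $n=\dim V$ and $\ell=\ell(V)$, so that $n\geq C_0$. Let $Z$ be a general union of planar points with $\deg Z\geq n$ and largest multiplicity $m$. We must show that $Z$ kills $V$.

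\emph{Step 1: Restriction to a surface.} By Theorem \ref{onePoint}, a general planar point of multiplicity $\lceil\sqrt{2n}\rceil$ kills $V$. It lies on the graph $X\cong\A^2$ of a polynomial. Thus $V$ restricts injectively to $X$, and the restriction of every subspace of dimension at least $n/2$ is balanced. Fat points of $X$ are planar points of $\A^3$. By semicontinuity, the conclusions of Propositions \ref{window} and \ref{cubic} therefore hold for general planar points on each such subspace. In particular, Proposition \ref{cubic} settles the case $m\leq m_1$.

From now on assume $m>m_1$, define $k$ and $j$ as above, and let $Z'$ be $Z$ with one $m$-point removed.

\emph{Step 2: There is a subcollection $Z_1\subset Z'$, independent on $V$, with $\ell(V(-Z_1))\leq k$.} If $\ell\leq k$ take $Z_1=\emptyset$. Otherwise $\eps m<\ell$, so $n\geq C_0\eps^2m^2\geq2Bm^2$.

We claim that a general fat point $q^k\subset\A^3$ imposes at least $Bm^2$ conditions on $V$. Degenerate $V$ to a $1$-stable set $\Pi$ of monomials of degree less than $\ell$. It suffices to find $Bm^2$ members of $\Pi$ of degree less than $k$. If $z^j\in\Pi$, then $\Pi$ contains all monomials of degree at most $j$, and there are at least $j^3/6\geq Bm^2$ of these. Suppose $z^j\notin\Pi$. The number of $c$ with $x^ay^bz^c\in\Pi$ is nonincreasing in $a$ and in $b$, and vanishes unless $a,b<\ell$. So the number of members with $a,b<j$ is at least $(j/\ell)^2n\geq C_0j^2\geq Bm^2$. They have degree less than $3j\leq k$, and the claim follows.

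Fix such a point $q$, and choose a subspace $V'\subset V$ of dimension $n-Bm^2\geq n/2$ containing $V(-q^k)$. Each point of $Z$ has degree at most $m^2$, so we can choose $Z_1\subset Z'$ with
$$n-(C_1+1)m^2\leq\deg Z_1\leq n-C_1m^2.$$
By Proposition \ref{window}, a general such $Z_1$ is independent on $V$ and kills $V'$. Hence $q^k$ kills $V(-Z_1)$, as required.

\emph{Step 3: The remaining points.} Every subspace $W\subset V(-Z_1)$ has $\ell(W)\leq\eps m$. If $\dim W\geq\binom{m+1}2$, apply Theorem \ref{onePoint} to a subspace of $W$ of dimension exactly $\binom{m+1}2$. We see that a general planar $m$-point is independent on $W$, and hence so is a general planar point of any smaller multiplicity.

Now impose the other points of $Z'$ one at a time. Either the dimension drops below $\binom{m+1}2$ at some stage, or all of $Z'$ is independent on $V$. In both cases $\dim V(-Z')\leq\binom{m+1}2$. By Theorem \ref{onePoint} the last point kills $V(-Z')$.
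\end{proof}

\section{Fat points on a general surface of degree $\geq4$}\label{SurfaceSection}

We can now prove the theorems of the introduction. Let $P_e$ denote the polynomials in $x,y,z$ of degree at most $e$. We need two elementary facts. The first allows us to work on singular surfaces.

\begin{lemma}\label{specialize}
Let $F\in P_d$, and let $\Gamma$ be a union of fat points of the surface $F=0$, of multiplicities $m_1,\ldots,m_r$, at distinct points where $dF\neq0$. If $\Gamma$ imposes at least $\min\{N,\deg\Gamma\}$ conditions on $P_e$, then $\LL_e^d(m_1,\ldots,m_r)$ is nonspecial.
\end{lemma}

\begin{proof}
The space of such tuples $(F,p_1,\ldots,p_r)$ is smooth over $P_d$ with irreducible general fiber, so it is irreducible. The number of conditions imposed on $P_e$ is lower semicontinuous on it. For a general surface $S$, the map $P_e\to H^0(\OO_\Gamma)$ factors through $H^0(\OO_S(e))$, which has dimension $N$.
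\end{proof}

\begin{lemma}\label{through}
Let $Z\subset\A^3$ be a subscheme of a disjoint union of planar points. If $Z$ is independent on $P_k$, then some $G\in P_{k+1}$ vanishes on $Z$ and has $dG\neq0$ at every point of $Z$.
\end{lemma}

\begin{proof}
The ideal sheaf of $Z$ in $\PP^3$ is $(k+1)$-regular, so it is generated by forms of degree $k+1$. At each point of $Z$ it contains a function with nonzero differential. A general form of degree $k+1$ through $Z$ therefore works.
\end{proof}

\begin{proof}[Proof of Theorem A]
We have $\ell(P_e)=e+1$ and $N=\dim P_e\geq(e+1)^3/6$. So Theorem \ref{space} applies to $P_e$ if we take $e_0\geq6C_0$. By adding simple points we may assume $\sum\binom{m_i+1}2\geq N$.

Lowering the multiplicities one unit at a time, we find general unions of planar points $Z^-\subset Z^+$, with multiplicities at most $m_i$, which differ by one unit of multiplicity at one point and satisfy $\deg Z^-<N\leq\deg Z^+$. Then $Z^-$ is independent on $P_e$ and $Z^+$ kills $P_e$. Hence $P_e(-Z^-)$ embeds in $I_{Z^-}/I_{Z^+}$. Every subspace of this quotient is a submodule, so a complement to the image defines a scheme $Z$ with $Z^-\subset Z\subset Z^+$. It has degree $N$ and kills $P_e$, so it is also independent on $P_e$.

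By Lemma \ref{through}, $Z$ lies on a surface of degree at most $e+1\leq d$ which is smooth at the points of $Z$. On this surface $Z$ is contained in a union of fat points of multiplicities $m_1,\ldots,m_r$ supported at smooth points. That union kills $P_e$, and Lemma \ref{specialize} applies.
\end{proof}

For the other two theorems we use a binomial surface, in the spirit of Ito's toric estimates for Seshadri constants \cite{Ito}. Put $d'=\min\{d,e+1\}$ and $s=\lfloor\sqrt{d'}\rfloor$, and let $S_0$ be defined by
$$F_0=z^{d'}-xy^{d'-s}.$$
Let $R\subset P_e$ be the space of polynomials of degree less than $d'$ in $z$. Then
$$\dim R=N=\sum_{i=0}^{d'-1}\binom{e-i+2}{2}\geq\frac{(e+1)^2}{2}\sum_{i=0}^{d'-1}\Bigl(1-\frac i{d'}\Bigr)^2\geq\frac{d'(e+1)^2}{6}.$$
The part of $S_0$ where $xyz\neq0$ is smooth, and the formulas
$$x=\zeta^{d'-s^2}\eta^s,\qquad y=\zeta^{-s}\eta,\qquad z=\zeta^{1-s}\eta$$
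identify it with $(\C^*)^2$. Distinct monomials of $R$ restrict to distinct Laurent monomials in $\zeta,\eta$. Since $0\leq d'-s^2\leq2s$, multiplication by $\zeta^{se}$ turns them into polynomials of degree at most $4se$. Moreover $4se+1\leq10\sqrt N$. Therefore every subspace of $R$ of dimension at least $N/2$ restricts on $S_0$ to a balanced series, up to a unit.

\begin{proof}[Proof of Theorem C]
Take $C=\max\{C_1,C_2\}$. By Proposition \ref{window} or Proposition \ref{cubic}, general fat points on $S_0$ with the given multiplicities have maximal rank on $R$. Now use Lemma \ref{specialize}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Here $d'=d$. We may assume there is at least one point, and then that $\sum\binom{m_i+1}2\geq N$. Put $m=\max m_i$, $k=\lfloor d/4\rfloor$, and $D=\dim P_k\geq d^3/384$. If $\gamma$ is small enough, the inequalities $1\leq m\leq\gamma d^{3/2}$ force $d$ to be large and
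$$(C_1+1)m^2\leq\frac D4,\qquad C_0(k+1)^2\leq\frac D4,\qquad D\leq\frac N2,\qquad d-s+1\geq2k+3.$$
We will place most of the points on $S_0$, and let the others approach the origin, where $S_0$ has multiplicity $d-s+1$.

\emph{Step 1: The points on $S_0$.} Choose some of the points, and place them generally on $S_0$ to form a scheme $\Gamma$ with
$$N-D/2\leq\deg\Gamma\leq N-D/2+m^2.$$
The members of $R$ vanishing to order greater than $k$ at the origin of $\A^3$ form a subspace $R'$ of dimension $N-D$. By Proposition \ref{window}, $\Gamma$ is independent on $R$ and kills $R'$. So $R(-\Gamma)$ has dimension $n=N-\deg\Gamma$, where $D/4\leq n\leq D/2$, and it has a basis $f_1,\ldots,f_n$ whose lowest degree forms are linearly independent, of degrees $\nu_i\leq k$. Let $V\subset P_k$ be the span of these forms.

\emph{Step 2: The points near the origin.} The unused points have total degree at least $n$. From their multiplicities form a general union $Z$ of planar points with $n\leq\deg Z\leq n+m^2\leq D$. Theorem \ref{space} applies both to $V$ and to $P_k$. Thus $Z$ kills $V$ and is independent on $P_k$. By Lemma \ref{through}, $Z$ is a union of fat points at smooth points of a surface $G=0$ with $G\in P_{k+1}$.

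\emph{Step 3: Gluing.} Write $\xx=(x,y,z)$, and let $S_\tau$ be the surface defined by
$$F_\tau(\xx)=F_0(\xx)+\tau^{2k+2}G(\xx/\tau)\in P_d.$$
We have $F_\tau\equiv F_0\pmod{\tau^{k+1}}$. By the implicit function theorem, $\Gamma$ extends to a holomorphic family of fat point schemes $\Gamma_\tau\subset S_\tau$ which is constant modulo $\tau^{k+1}$. Since $\Gamma$ is independent on $R$, for small $\tau$ the space $R(-\Gamma_\tau)$ has a basis
$$f_{i,\tau}=f_i+O(\tau^{k+1}).$$
As $\nu_i\leq k$, the polynomials $\tau^{-\nu_i}f_{i,\tau}(\tau\xx)$ converge to a basis of $V$ when $\tau\to0$.

On the other hand, $d-s+1\geq2k+3$ gives
$$\tau^{-2k-2}F_\tau(\tau\xx)=G(\xx)+O(\tau).$$
So the rescaled surfaces $\tau^{-1}S_\tau$ carry fat point schemes $Z_\tau$, supported at smooth points, which converge to $Z$. Because $Z$ kills $V$, for small $\tau\neq0$ the scheme $Z_\tau$ kills the span of the $f_{i,\tau}(\tau\xx)$. Equivalently, $\tau Z_\tau\subset S_\tau$ kills $R(-\Gamma_\tau)$. The disjoint union $\Gamma_\tau\cup\tau Z_\tau$ therefore imposes $N$ conditions on $R$. We place any points still unused at other smooth points of $S_\tau$, and conclude by Lemma \ref{specialize}.
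\end{proof}

\end{document}
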